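\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rational Evaluation Maps by Orbits and Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected $H$-space $E$ act on a finite nilpotent complex $X$.
F\'elix and Lupton proved that the orbit map $E\to X$ of the base point
is, rationally, a retraction onto a finite product of odd-dimensional
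spheres followed by a homotopy monomorphism. We give a short proof that
uses no minimal models. The homotopy stabilizer of the base point is an
$H$-space, and this yields the factorization. The monomorphism property
then follows by cancellation, as in the orbit--stabilizer theorem for
groups. We also obtain a short proof of their description of the orbit
map in rational homology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a connected, nilpotent CW complex with base point $x_0$. The
self-maps of $X$ freely homotopic to the identity form a monoid
$\map(X,X;1)$ that acts on $X$. The orbit map of $x_0$ is the evaluation
map $\omega\colon\map(X,X;1)\to X$, whose images on homotopy groups are
the Gottlieb groups of $X$ \cite{Got}. F\'elix and Lupton \cite{FL}
determined the rational homotopy class of $\omega$, and of every map of
the following kind. Our purpose is to give a simpler proof of their
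result.

\begin{definition}[{\cite[Def.~1.1]{FL}}]\label{def:evaluation}
Let $E$ be a path-connected $H$-space with strict identity $1$, and let
$(a,x)\mapsto a\cdot x$ be a map $E\times X\to X$ such that
\[
1\cdot x=x\qquad\text{and}\qquad (ab)\cdot x=a\cdot(b\cdot x).
\]
We call $w\colon E\to X$, $w(a)=a\cdot x_0$, an \emph{evaluation map}.
The multiplication of $E$ need not be associative.
\end{definition}

\begin{examples}
Besides $\omega$, the definition covers the orbit map of a connected
group of homeomorphisms or diffeomorphisms. With Moore loops, it also
covers the connecting map $\Omega B\to X$ of a fibration with fibre $X$
over a simply connected base $B$.
\end{examples}

Write $G^w_*\subseteq\pi_*(X_\Q)$ for the image of $(w_\Q)_\#$.

\begin{definition}\label{def:total}
A \emph{total Gottlieb element} for $w$ is a map $\Gamma\colon S\to X_\Q$
from a product of rational Eilenberg--Mac\,Lane spaces such that
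$\Gamma_\#$ is an isomorphism onto $G^w_*$, and such that
$\Gamma=w_\Q\circ\tG$ for some \emph{lift} $\tG\colon S\to E_\Q$.
\end{definition}

When $X$ is finite, each $G^w_n$ is finite-dimensional, so this agrees
with \cite[Def.~2.3]{FL}. The main result of \cite{FL} consists of the
next three theorems, for $X$ a finite complex.

\begin{theorem}\label{thm:factor}
Every evaluation map $w\colon E\to X$ has a total Gottlieb element. For
any total Gottlieb element $\Gamma\colon S\to X_\Q$ and any lift $\tG$,
there is a map $r\colon E_\Q\to S$ with $r\circ\tG=\id$ and
$w_\Q=\Gamma\circ r$.
\end{theorem}

This is \cite[Th.~1.6]{FL}. For $X$ finite, $\omega_\Q$ may be identified
with evaluation on $\map(X,X_\Q;e)$, the component of the rationalization
$e\colon X\to X_\Q$ \cite{HMR}. Thus \cite[Th.~1.3]{FL} is the case
$w=\omega$.

\begin{theorem}\label{thm:mono}
Every total Gottlieb element $\Gamma\colon S\to X_\Q$ is a homotopy
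monomorphism: $\Gamma_*\colon[A,S]\to[A,X_\Q]$ is injective for every
connected CW complex $A$.
\end{theorem}

In \cite[Th.~1.8]{FL} the complex $A$ is assumed nilpotent. Finiteness of
$X$ matters only for the size of $S$.

\begin{theorem}\label{thm:spheres}
Let $\Gamma\colon S\to X_\Q$ be a total Gottlieb element. If $X$ has
finite Lusternik--Schnirelmann category $m$, as any finite complex does,
then $S$ is a product of at most $m$ odd-dimensional rational spheres.
\end{theorem}

Theorems \ref{thm:factor} and \ref{thm:mono} give at once the following
consequences, which are Corollary~1.7 and Theorem~3.8 of \cite{FL}.

\begin{corollary}
The map $w_\Q$ is null-homotopic if and only if $G^w_*=0$. For any
connected CW complex $A$, composition with $\Gamma$ is a bijection from
\[
[A,S]\cong\prod_n\Hom\big(H_n(A;\Q),G^w_n\big)
\]
to the set of classes in $[A,X_\Q]$ that lift through $w_\Q$.
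\end{corollary}

We also recover \cite[Th.~1.12]{FL}, which builds on work of Oprea
\cite{Op}. Here $h$ denotes the rational Hurewicz homomorphism.

\begin{theorem}\label{thm:homology}
Let $w\colon E\to X$ be an evaluation map with $X$ finite, and put
$s=\dim h(G^w_*)$.
\begin{enumerate}
\item The image of $H_*(w;\Q)$ has dimension $2^s$. In particular,
$\widetilde H_*(w;\Q)=0$ if and only if $s=0$.
\item We have $X_\Q\simeq S'\times X'$, where $S'$ is a product of $s$
odd-dimensional rational spheres whose inclusion induces isomorphisms
$H_*(S';\Q)\cong\im H_*(w;\Q)$ and $\pi_*(S')\cong h(G^w_*)$.
\item If $X_\Q$ has an odd-dimensional rational sphere as a factor, then
$\widetilde H_*(\omega;\Q)\neq0$.
\end{enumerate}
\end{theorem}

Let us compare the proofs. All comparisons and numbers refer to the arXiv
version of \cite{FL}. There the factorization of $\omega$ is obtained by
splitting $\map(X,X;1)_\Q$ with the help of the based self-maps
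(Theorem~2.4), and we keep this idea of splitting the acting space. The
passage from $\omega$ to a general $w$ uses a normal form for Sullivan
models of $H$-maps (Proposition~2.6, Corollary~2.8). The monomorphism
property takes most of the work. An induction in a Lie algebra of
derivations (Lemma~3.1) is used to put the model of $\Gamma$ in a special
form (Proposition~3.2). A criterion of Ghorbal \cite{Gh}, proved by
analysing algebraic homotopies (Proposition~3.5), is then applied. The
homology theorem needs a further study of cocycles (Proposition~3.3).
Related changes of basis in the minimal model appear in later work of
Lupton and Smith \cite{LS}. We know of no other proof of
Theorem~\ref{thm:mono}.

None of these computations is needed below. If a group acts on a set,
then $a\cdot x_0=b\cdot x_0$ exactly when $b=ac$ with $c$ in the
stabilizer of $x_0$. The orbit map is therefore injective on any set of
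coset representatives. We show that $S$ behaves as such a set for the
action of $[A,E_\Q]$ on $[A,X_\Q]$.

Several ingredients are borrowed. The multiplication on a homotopy
stabilizer is folklore, and division in $[A,E]$ goes back to James
\cite{Ja2}. Lemma~\ref{lem:null} and its use for
Theorem~\ref{thm:spheres} follow the proof by F\'elix and Lemaire
\cite{FLe} of the mapping theorem of F\'elix and Halperin \cite{FH}; see
also \cite[Th.~28.6]{FHT}. The way we split off $S'$ in
Theorem~\ref{thm:homology} is that of Dula and Gottlieb \cite{DG}, also
used by Iwase and Oda \cite{IO}. Our contribution is to apply the
stabilizer to every evaluation map, and to replace the work with
derivations by the cancellation in Section~\ref{sec:mono} and the
ordering of factors in Section~\ref{sec:homology}.

Section~\ref{sec:factor} proves Theorem~\ref{thm:factor},
Section~\ref{sec:mono} proves Theorems \ref{thm:mono} and
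\ref{thm:spheres}, and Section~\ref{sec:homology} proves
Theorem~\ref{thm:homology}. Section~\ref{sec:conclusion} closes with a
problem.

It remains to fix conventions. Maps and homotopies are based unless
called free, and equations between maps are read in the homotopy
category. We write $*$ for a constant map, $p_i$ for a projection, and
$f_\#$ for the map induced on the groups $\pi_n$, $n\geq1$. Apart from
one explicit formula in Lemma~\ref{lem:stabilizer}, we replace spaces by
CW approximations whenever necessary. Rational spaces are connected and
nilpotent. Rationalization preserves finite products and exact sequences
of homotopy groups \cite{HMR}. In particular $E_\Q$ is an $H$-space
acting on $X_\Q$. For $a,b\in[A,E_\Q]$ and $x\in[A,X_\Q]$ we can form
$ab$ and $a\cdot x$ pointwise, and with $1$ the constant class in
$[A,E_\Q]$ we have
\begin{equation}\label{eq:action}
1a=a=a1,\quad 1\cdot x=x,\quad (ab)\cdot x=a\cdot(b\cdot x),\quad
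w_\Q\circ a=a\cdot *.
\end{equation}

From rational homotopy theory we need one classical fact, which requires
neither associativity nor finite type (see \cite{Sch}):
\begin{equation}\label{eq:H}
\text{\emph{a rational $H$-space $H$ is homotopy equivalent to }}
\textstyle\prod_n K(\pi_n(H),n).
\end{equation}
Indeed, $H$ is a retract of $\Omega\Sigma H$ \cite{Ja1}, and the rational
Hurewicz homomorphism of a connected loop space is injective
\cite[Appendix]{MM}. So $\pi_n(H)\to H_n(H;\Q)$ has a linear left inverse
for each $n$. These left inverses are classes in $H^n(H;\pi_n(H))$, and
together they define the equivalence.

\section{Factorization by Means of the Stabilizer}\label{sec:factor}

We use \eqref{eq:H} in the following form.

\begin{lemma}\label{lem:image}
Let $p\colon H\to Z$ be a map from a rational $H$-space to a space with
torsion-free homotopy groups. There is a product $K$ of rational
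Eilenberg--Mac\,Lane spaces and a map $\sigma\colon K\to H$ such that
$(p\circ\sigma)_\#$ is an isomorphism onto $\im p_\#$.
\end{lemma}

\begin{proof}
As $\pi_*(Z)$ is torsion-free, $\ker p_\#$ is a graded $\Q$-subspace of
$\pi_*(H)$. Choose a complement $U$. By \eqref{eq:H},
$K=\prod_nK(U_n,n)$ is a factor of $H$, and we let $\sigma$ be its
inclusion.
\end{proof}

Applied to $w_\Q$, the lemma realizes the image of $(w_\Q)_\#$. The
action lets us realize the kernel as well, by a map on which $w_\Q$ is
trivial.

\begin{lemma}\label{lem:stabilizer}
For any evaluation map $w\colon E\to X$ there is a connected CW complex
$Y$ and a map $\psi\colon Y\to E_\Q$ such that $w_\Q\circ\psi=*$ and
$\psi_\#$ is an isomorphism onto $\ker(w_\Q)_\#$.
\end{lemma}

\begin{proof}
The homotopy fibre of $w$, or \emph{homotopy stabilizer} of $x_0$,
consists of the pairs $(a,\gamma)$ with $a\in E$ and $\gamma$ a path from
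$a\cdot x_0$ to $x_0$. Define
\[
(a,\gamma)(b,\delta)=(ab,\ a\cdot\delta\text{ followed by }\gamma).
\]
This makes sense because the path $a\cdot\delta$ runs from
$a\cdot(b\cdot x_0)=(ab)\cdot x_0$ to $a\cdot x_0$. Multiplying on either
side by the base point $(1,\text{constant path})$ only appends a constant
path at one end. Hence the component $F$ of the base point is an
$H$-space.

The projection $j\colon F\to E$ satisfies $w\circ j=*$ and
$\im j_\#=\ker w_\#$, and both relations survive rationalization. Apply
Lemma~\ref{lem:image} to $j_\Q$ to obtain $\sigma\colon Y\to F_\Q$, and
set $\psi=j_\Q\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Lemma~\ref{lem:image}, applied to $w_\Q$, shows that a total Gottlieb
element exists. Now let $\Gamma$ be any one, let $\tG$ be any lift, and
take $\psi$ from Lemma~\ref{lem:stabilizer}. Define
\[
\Phi=(\tG\circ p_1)(\psi\circ p_2)\colon S\times Y\to E_\Q .
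\]
This map restricts to $\tG$ on $S$ and to $\psi$ on $Y$. Now $\psi_\#$ is
an isomorphism onto $\ker(w_\Q)_\#$, and $\tG_\#$ is an isomorphism onto
a complement of that kernel. So $\Phi$ is a homotopy equivalence, by
Whitehead's theorem. By \eqref{eq:action},
\begin{equation}\label{eq:projection}
w_\Q\circ\Phi=(\tG\circ p_1)\cdot(w_\Q\circ\psi\circ p_2)
=(\tG\circ p_1)\cdot *=\Gamma\circ p_1 .
\end{equation}
Thus $r=p_1\circ\Phi^{-1}$ satisfies $r\circ\tG=\id$ and
$\Gamma\circ r=w_\Q$.
\end{proof}

\section{Cancellation and Homotopy Monomorphisms}\label{sec:mono}

We first observe that $\Gamma$ kills no essential map. This step does not
involve the action.

\begin{lemma}\label{lem:null}
Let $\gamma\colon S\to Z$ be a map of rational spaces with $\gamma_\#$
injective, and let $f\colon A\to S$ be a map from a connected CW complex.
If $\gamma\circ f$ is freely null-homotopic, then $f$ is null-homotopic.
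\end{lemma}

\begin{proof}
The action of $\pi_1(Z)$ on $[A,Z]$ fixes the constant class, so
$\gamma\circ f=*$ as a based map. Hence $f$ factors through
$i\colon T\to S$, where $T$ is the base-point component of the homotopy
fibre of $\gamma$. We show that $i=*$.

Let $\partial\colon\Omega_0Z\to T$ be the connecting map, restricted to
the component of the constant loop. Since $\gamma_\#$ is injective,
$\partial_\#$ is onto, and
$\pi_n(T)\cong\pi_{n+1}(Z)/\gamma_\#\pi_{n+1}(S)$ is a rational vector
space. Since $\Omega_0Z$ is a rational $H$-space, Lemma~\ref{lem:image}
gives $\sigma\colon K\to\Omega_0Z$ with $\partial\circ\sigma$ a homotopy
equivalence. But $i\circ\partial=*$, and so $i=*$.
\end{proof}

The action turns this statement about the constant class into
injectivity. We need to divide in $[A,E_\Q]$. The two shear maps
$(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ of $E_\Q\times E_\Q$ induce
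isomorphisms on homotopy groups, so they are homotopy equivalences. Hence
for all $a,b\in[A,E_\Q]$ the equations $ac=b$ and $a'a=1$ have solutions
$c$ and $a'$.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Keep $\tG$, $\psi$ and $\Phi$ as in the proof of
Theorem~\ref{thm:factor}. Suppose that $f,g\in[A,S]$ satisfy
$\Gamma\circ f=\Gamma\circ g$. Put $a=\tG\circ f$ and $b=\tG\circ g$, so
that $a\cdot *=b\cdot *$. Choose $c$ and $a'$ with $ac=b$ and $a'a=1$.
By \eqref{eq:action},
\[
c\cdot *=a'\cdot\big(a\cdot(c\cdot *)\big)=a'\cdot(b\cdot *)
=a'\cdot(a\cdot *)=* .
\]
As $\Phi$ is an equivalence, $c=\Phi\circ(k,y)$ for some $k\in[A,S]$ and
$y\in[A,Y]$. By \eqref{eq:projection} we have
$\Gamma\circ k=c\cdot *=*$, so $k=*$ by Lemma~\ref{lem:null}. Therefore
$c=\psi\circ y$, and
\[
\Phi\circ(f,y)=ac=b=\Phi\circ(g,*).
\]
Since $\Phi$ is an equivalence, $f=g$.
\end{proof}

Lemma~\ref{lem:null} also bounds the size of $S$.

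\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Cover $X$ by open sets $V_0,\dots,V_m$ whose inclusions are freely
null-homotopic, and put $U_i=w^{-1}(V_i)$. Let $\rho\colon E\to S$ be the
rationalization $E\to E_\Q$ followed by $r$. Then
$\Gamma\circ\rho=e\circ w$ is freely null-homotopic on each $U_i$. Apply
Lemma~\ref{lem:null} to a CW approximation of each path component of
$U_i$, after deforming the restriction of $\rho$ to a based map. We find
that, for every $\xi\in H^{>0}(S;\Q)$, the class $\rho^*\xi$ vanishes on
$U_i$, and so comes from $H^*(E,U_i;\Q)$.

The $U_i$ form an open cover of $E$, so any product of $m+1$ classes
$\rho^*\xi$ is zero. Since $r$ is a retraction, $\rho^*$ is injective.
Hence any product of $m+1$ classes in $H^{>0}(S;\Q)$ is zero. It follows
that $S$ has no factor $K(\Q,2n)$, and has at most $m$ factors of the
form $K(\Q,2n+1)\simeq S^{2n+1}_\Q$.
\end{proof}

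\section{The Orbit in Homology}\label{sec:homology}

Theorem~\ref{thm:factor} holds for every total Gottlieb element, so we
may order the spheres as we please. We arrange for those that vanish in
homology to act first. Coefficients in this section are rational.

\begin{proof}[Proof of Theorem \ref{thm:homology}]
By Theorem~\ref{thm:spheres}, $G^w_*$ has a finite basis
$\alpha_1,\dots,\alpha_k$ of elements of odd degrees $n_1,\dots,n_k$.
Choose it so that $h(\alpha_1),\dots,h(\alpha_s)$ are independent and
$h(\alpha_i)=0$ for $i>s$. Lift each $\alpha_i$ to
$\beta_i\colon S^{n_i}_\Q\to E_\Q$. On $S=\prod_{i\le k}S^{n_i}_\Q$
define
\[
\tG=(\beta_1\circ p_1)\big((\beta_2\circ p_2)(\cdots(\beta_k\circ p_k))\big).
\]
Then $\Gamma=w_\Q\circ\tG$ is a total Gottlieb element, and
$\im H_*(w)=\im H_*(\Gamma)$ by Theorem~\ref{thm:factor}. Let $\tG'$ and
$\Gamma'$ be the restrictions to $S'=\prod_{i\le s}S^{n_i}_\Q$.

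The action induces a pairing $H_*(E)\otimes H_*(X)\to H_*(X)$. Put
$b_i=h(\beta_i)$. By \eqref{eq:action}, $H_*(\Gamma)$ sends the K\"unneth
basis element indexed by $i_1<\dots<i_q$ to
\[
b_{i_1}\cdot\big(b_{i_2}\cdot(\cdots(b_{i_q}\cdot[x_0]))\big).
\]
The innermost term is $b_{i_q}\cdot[x_0]=h(\alpha_{i_q})$, which is zero
if $i_q>s$. Hence $\im H_*(w)=\im H_*(\Gamma')$.

For $i\le s$ choose $u_i\in H^{n_i}(X_\Q)$ with
$\langle u_i,h(\alpha_l)\rangle=\delta_{il}$ for all $l\le s$. These
classes define a map $u\colon X_\Q\to\prod_{i\le s}K(\Q,n_i)\simeq S'$.
The composite $u\circ\Gamma'$ is the identity on homotopy groups, hence
an equivalence. So $H_*(\Gamma')$ is injective, and (1) follows.

Let $\iota\colon X'\to X_\Q$ be the homotopy fibre of $u$. Since
$\Gamma'_\#$ is a section of $u_\#$, the space $X'$ is connected, and
every element of $\pi_n(X_\Q)$ is uniquely a product
$\Gamma'_\#(\xi)\,\iota_\#(\eta)$. The map
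\[
(\tG'\circ p_1)\cdot(\iota\circ p_2)\colon S'\times X'\to X_\Q
\]
restricts to $\Gamma'$ and $\iota$ on the factors. It is therefore
bijective on homotopy groups, and so a homotopy equivalence. This proves
(2).

For (3), suppose that $X_\Q\simeq S^{2n+1}_\Q\times X''$. The
multiplication of $S^{2n+1}_\Q$ gives a map
$\nu\colon S^{2n+1}_\Q\times X_\Q\to X_\Q$ that restricts to the
inclusion on the sphere and to the identity on $X_\Q$. The adjoint of
$\nu\circ(\id\times e)$ lifts this inclusion to $\map(X,X_\Q;e)$. As the
inclusion is non-zero on reduced homology, so is $\omega_\Q$.
\end{proof}

\section{Conclusion: A Problem}\label{sec:conclusion}

Both halves of the argument in Section~\ref{sec:mono} are needed.
Lemma~\ref{lem:null} holds for every map of rational spaces that is
injective on homotopy groups, but such a map need not be a homotopy
monomorphism \cite[Ex.~3.7]{FL}. The cancellation, for its part, makes no
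use of rationality. It applies, integrally or at any set of primes,
whenever there is an equivalence $\Phi$ of the above form with
$w\circ\psi=*$, and $\Gamma$ kills no essential map. Some restriction on
primes is unavoidable, since the Hopf map $S^7\to S^4$ is not a homotopy
monomorphism \cite{Ga}. We leave the following question open.

\begin{problem}
Let a compact, connected Lie group act on a finite nilpotent complex. Is
its orbit map a retraction onto a product of odd-dimensional spheres
followed by a homotopy monomorphism, once finitely many primes are
inverted?
\end{problem}

\end{document}
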